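\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}
\title[Optimal estimates on modulation spaces]{Optimal Estimates on Modulation Spaces for Schr\"odinger Evolution Operators with Potentials of Arbitrary Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal loss in local-in-time estimates on the modulation spaces $M^{p,q}$ for Schr\"odinger equations with smooth potentials of growth order $m$, assumed confining if $m>2$. The result covers every $m\ge1$, every dimension and all $1\le p,q\le\infty$.
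\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to measure in modulation spaces the solution of
\begin{equation}\label{SE}
\begin{cases}
i\partial_tu=-\frac12\Delta u+V(t,x)u,&(t,x)\in\re\times\re^n,\\
u(0,x)=u_0(x),&x\in\re^n,
\end{cases}
\end{equation}
when the smooth real potential $V$ grows like an arbitrary power of $|x|$.

For $V=0$ the evolution is bounded on every $M^{p,q}$ (B\'enyi--Gr\"ochenig--Okoudjou--Rogers \cite{BGOR}, Wang--Hudzik \cite{WH}). Our starting point is the following extension.

\begin{theoremA}(Kato--Kobayashi--Ito \cite{KKI})
Let $1\le p,q\le\infty$ and $T>0$. Suppose that $\partial_x^\alpha V$ is bounded for all $|\alpha|\ge1$, or that $p=q$ and $\partial_x^\alpha V$ is bounded for all $|\alpha|\ge2$. Then $\|u(t)\|_{M^{p,q}}\le C_T\|u_0\|_{M^{p,q}}$ for $|t|\le T$ and $u_0\in\mathcal S(\re^n)$.
\end{theoremA}

In \cite{KKI} the window evolves freely, which gives uniformly equivalent norms for $|t|\le T$. The smoothness of $V$ was relaxed by Cordero--Gr\"ochenig--Nicola--Rodino \cite{CGNR} and Cordero--Nicola--Rodino \cite{CNR}. Estimates involving Wiener amalgam norms were obtained in \cite{HKT} and \cite{OIK}. In all these papers the growth is at most quadratic. For $p\ne q$, estimates with a loss are known for Fourier integral operators.

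\begin{theoremB}(Cordero--Nicola \cite{CN})
Let the real phase $\Phi(x,\xi)$ have bounded derivatives of order $\ge2$, with $\inf|\det\partial_x\partial_\xi\Phi|>0$, and let $s>n|1/p-1/q|$. The Fourier integral operator with phase $\Phi$ and amplitude $A$ is bounded in the $M^{p,q}$ norm if $q<p$ and $\bra x^sA\in M^{\infty,1}$, or if $p<q$ and $\bra\xi^sA\in M^{\infty,1}$.
\end{theoremB}

Guo--Zhao \cite{GZ} gave sharp results of this kind, including phases of intermediate growth. For super-quadratic potentials, Yajima--Zhang \cite{YZ} proved smoothing and Strichartz estimates, and Cappiello--Rodino--Wahlberg \cite{CRW} studied anharmonic oscillators in weighted spaces with $p=q=2$. We know of no earlier optimal $M^{p,q}$ estimate for super-quadratic potentials with $(p,q)\ne(2,2)$.

For $m\ge1$, let $\cV_m$ be the class of real $V\in C^\infty(\re\times\re^n)$ which satisfy the following conditions, locally uniformly in $t$.
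\begin{itemize}
\item If $m\le2$: $|\nabla_xV|\le C\bra x^{m-1}$, and $|\partial_x^\alpha V|\le C_\alpha$ for $|\alpha|\ge2$.
\item If $m>2$: $V\ge c\bra x^m-C$ with $c>0$, and $|\partial_t^k\partial_x^\alpha V|\le C_\alpha\bra x^{m-1}$ for $k\le1\le k+|\alpha|$.
\end{itemize}
Let $\cE_m\subset\cV_m$ consist of the time independent $V$ with $V\ge c\bra x^m-C$ and $|\partial^\alpha V|\le C_\alpha\bra x^{m-|\alpha|}$ for all $\alpha$. For $m>2$ this is the class of \cite{YZ}.

We denote by $M^{p,q}_s$ the modulation space with weight $w^s$, where
\[
w(x,\xi)=\bra x^{m/2}+\bra\xi .
\]
We ask for which $s\ge0$ one has
\begin{equation}\label{E}
\sup_{|t|\le T}\|u(t)\|_{M^{p,q}}\le C_T\|u_0\|_{M^{p,q}_s},\qquad u_0\in\mathcal S(\re^n).
\end{equation}
Put
\[
a=\frac1p-\frac12,\qquad b=\frac1q-\frac12,\qquad
\mu=\begin{cases}\min(|a|,|b|),&ab>0,\\0,&ab\le0,\end{cases}
\]
and
\[
\sigma=\begin{cases}
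n\left(2-\frac2m\right)|a-b|,&1\le m\le2,\\[1mm]
n|b|+\frac2m(n|a|-\mu),&m>2,\ n\ge2,\\[1mm]
|b|+\frac2m(|a|-\mu)+\frac{\min(m-2,1)}m\,(2\mu-|b|)_+,&m>2,\ n=1.
\end{cases}
\]
We prove three theorems.

\begin{theorem}\label{upper}
Let $n,m\ge1$, $1\le p,q\le\infty$, $T>0$ and $V\in\cV_m$. Then \eqref{E} holds for every $s>\sigma$. If $p=q$ or $m=1$, it also holds for $s=\sigma$.
\end{theorem}

Theorem A consists of the case $m=1$ and the case $m=2$, $p=q$. The next theorem applies to each individual potential in $\cE_m$.

\begin{theorem}\label{every}
Let $m>1$ and $V\in\cE_m$, and suppose that \eqref{E} holds for some $T>0$. If $m\le2$, then $s\ge\sigma$. If $m>2$, then
\[
s\ge n\max\left\{\left|b-\tfrac2ma\right|,\ \left(1-\tfrac2m\right)|b|\right\},
\]
and in particular $s\ge\sigma$ when $ab\le0$.
\end{theorem}

Thus, for $V\in\cE_m$, the estimate without loss holds only in the cases of Theorem A and for $p=q=2$. Our last theorem shows that $\sigma$ is always optimal.

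\begin{theorem}\label{sharp}
For all $n,m\ge1$ there is a time independent $V\in\cV_m$ such that, for all $p,q$ and $T>0$, the estimate \eqref{E} fails if $0\le s<\sigma$. If $n\ge2$ or $m\le2$, one can take $V\in\cE_m$.
\end{theorem}

For example, let $p=q$, $n\ge2$ and $m>2$. Then \eqref{E} holds for all $V\in\cE_m$ if and only if
\[
s\ge\Big(n+\frac{2(n-1)}m\Big)\Big|\frac1p-\frac12\Big|.
\]
So the loss jumps from $0$ to $(2n-1)|1/p-1/2|$ as $m$ passes $2$.

\begin{remark}
The range $1<m\le2$ is the counterpart for propagators of \cite{CN} and \cite{GZ}. The main part of the paper is $m>2$. There a wave packet stays in a thin energy shell, which gives Theorem \ref{upper}. For $n\ge2$ we construct a potential which spreads it over essentially the whole shell. The decomposition of a wave into WKB pieces labelled by words is borrowed from quantum chaos (Anantharaman--Nonnenmacher \cite{AN}; see also \cite{SVT}). Random perturbations were used in that setting by Ingremeau--Vogel \cite{IV}.

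We do not decide the endpoint $s=\sigma$ when $p\ne q$ and $m>1$. When $m>2$ and $ab>0$, we do not determine the exact loss of an individual potential such as $|x|^4$, or of the subclass $\cE_m$ for $n=1$.
\end{remark}

Section 2 fixes the notation, and Section 3 contains three lemmas. Theorems \ref{upper}, \ref{every} and \ref{sharp} are proved in Sections 4, 5 and 6. The lemma on classical orbits is proved in the Appendix.

\section{Preliminaries}
\subsection{Notations}
We write $\bra x=(1+|x|^2)^{1/2}$, and $f''$ for the Hessian of $f$. The relation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. For a sequence $c(j,k)$ on $\ze^n\times\ze^n$ we put $\|c\|_{p,q}=\|\|c\|_{\ell^p_j}\|_{\ell^q_k}$ and $\|c\|_p=\|c\|_{p,p}$. Passing to the conjugate exponents $(p',q')$ changes $(a,b)$ into $(-a,-b)$ and preserves $\sigma$. We put $H(t)=-\frac12\Delta+V(t,\cdot)$. Its propagator is $U(t,t')$, and $U(t)=U(t,0)$.

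\subsection{Wave Packet Transform}
Fix a real $\varphi\in C_0^\infty((-1,1)^n)$ with $\sum_{j\in\ze^n}\varphi(x-j)^2=(2\pi)^{-n}$. For $z=(j,k)\in\re^{2n}$ set $\varphi_z(x)=e^{ik\cdot x}\varphi(x-j)$. The wave packet transform of $f$ is $W_\varphi f(z)=\bra{f,\varphi_z}$, and $\cC f$ denotes its restriction to $\ze^{2n}$. Parseval's identity gives
\begin{equation}\label{pars}
\sum_k|\cC f(j,k)|^2=(2\pi)^n\int|f(x)|^2\varphi(x-j)^2dx .
\end{equation}
Hence $\cC:L^2\to\ell^2$ is an isometry and $\cC^*\cC=I$.

\subsection{Modulation Spaces}
The norm of $M^{p,q}_s$ is $\|\|w^sW_\varphi f\|_{L^p_x}\|_{L^q_\xi}$, and $M^{p,q}=M^{p,q}_0$. This norm is equivalent to $\|w^s\cC f\|_{p,q}$, and $\|\cC^*c\|_{M^{p,q}_s}\lesssim\|w^sc\|_{p,q}$ (see \cite[Chapter 12]{G}). We abbreviate $\cH^r=M^{2,2}_r$.

For time independent $V$, let $\cN_{p,q}(t,\nu)$ be the norm on $\ell^{p,q}$ of the finite matrix $1_{w\le\nu}\,\cC U(t)\cC^*1_{w\le\nu}$. Since $U(t)^*=U(-t)$, the estimate \eqref{E} implies
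\begin{equation}\label{dual}
\cN_{p,q}(t,\nu)+\cN_{p',q'}(t,\nu)\lesssim\nu^s,\qquad|t|\le T.
\end{equation}

\section{Key Lemmas}
The first lemma localizes a wave packet in energy. Put $E(t,z)=\frac12|k|^2+V(t,j)$.

\begin{lemma}\label{energy}
Let $m>2$, $V\in\cV_m$ and $\gamma=2-2/m$. The unitary propagator exists and is bounded on every $\cH^r$, uniformly for $|t|,|t'|\le T$. If $u(t)=U(t,t')\varphi_{z'}$ and $E'=E(t',z')$, then
\begin{equation}\label{en}
\|(H(t)-E')u(t)\|_{L^2}+\|(E(t,\cdot)-E')\,\cC u(t)\|_2\lesssim w(z')^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Adding a constant, we may assume $V\gtrsim\bra x^m$, so that $E\asymp w^2$. Since $|k|+\bra j^{m-1}\lesssim w(z)^\gamma$, we have
\[
H(t)\varphi_z=E(t,z)\varphi_z+w(z)^\gamma e^{ik\cdot x}\psi_{t,z}(x-j),
\]
where $\psi_{t,z}$ is bounded in $C_0^\infty((-1,1)^n)$. The inner product of $e^{ik\cdot x}\psi_{t,z}(x-j)$ with $\varphi_{z'}$ decreases rapidly in $z-z'$. Therefore, for all $r\in\re$,
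\begin{equation}\label{comm}
\|w^r(\cC H(t)f-E(t,\cdot)\,\cC f)\|_2\lesssim\|f\|_{\cH^{r+\gamma}} .
\end{equation}
As $\gamma<2$, iteration shows that $f\in L^2$ and $H(t)f\in\cH^r$ imply $f\in\cH^{r+2}$ for $r\ge0$. So $H(t)$ is self-adjoint on $\cH^2$ and strictly positive, and $H(t)^l:\cH^{2l}\to L^2$ is an isomorphism for $l\in\mathbb N$. By the bounds on $\partial_t\partial_x^\alpha V$, it is strongly $C^1$ in $t$.

We apply Kato's theorem \cite[Theorem 6.1]{Ka} in the following form. Suppose that self-adjoint operators $H(t)$ are norm continuous from a densely embedded space $\mathcal Y$ to $L^2$, and commute with a strongly $C^1$ family of isomorphisms $\mathcal Y\to L^2$. Then the propagator exists and is strongly continuous on $\mathcal Y$. Taking $\mathcal Y=\cH^{2l}$ and using duality and interpolation, we obtain the first assertion.

Next,
\[
\frac d{dt}\,U(t',t)(H(t)-E')u(t)=U(t',t)(\partial_tV)u(t),
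\]
and $\|(\partial_tV)u(t)\|_{L^2}\lesssim\|u(t)\|_{\cH^\gamma}\lesssim w(z')^\gamma$. This bounds the first term of \eqref{en}. The second is then bounded by \eqref{comm}.
\end{proof}

The other two lemmas are used for the lower bounds. They are quantitative forms of the WKB construction and of stationary phase.

\begin{lemma}\label{wkb}
Let $N>0$ and $\zeta\in\re^n$. Let $Q\in C^\infty(\re^n)$ be real, with bounded derivatives of order $\ge2$ and $Q''\le(2N^2)^{-1}$. Let $x(t)=x(t;Y)$ solve $\ddot x=-\nabla Q(x)$, $x(0)=Y$, $\dot x(0)=\zeta$. The following statements hold for $0\le t\le N$.
\begin{enumerate}
\item[(i)] If $\ddot\eta+Q''(x(\cdot))\eta=f$ on $[0,t]$ and $\dot\eta(0)=\eta(t)=0$, then $\sup|\eta|\le2N\int_0^t|f|$.
\item[(ii)] The map $Y\mapsto x(t;Y)$ has a smooth global inverse $Y(t,x)$. Put $J=\det\partial_xY$. There is a smooth $S$ with $S(0,x)=\zeta\cdot x$ and $\dot x=\nabla S(t,x)$ such that, for $A=A_0(Y)J^{1/2}$ with $A_0$ smooth,
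\begin{equation}\label{res}
\big(ih\partial_t+\tfrac{h^2}2\Delta-Q\big)(Ae^{iS/h})=\tfrac{h^2}2(\Delta A)e^{iS/h}.
\end{equation}
\item[(iii)] Each $x$-derivative of order $\ge1$ of $\nabla S$, of $\log J$, and of $x(t';Y(t,x))$ with $0\le t'\le t$, is bounded by a polynomial in $N$ and finitely many $\|\partial^\alpha Q\|_\infty$, $|\alpha|\ge2$.
\end{enumerate}
\end{lemma}

We use it after a rescaling. Suppose that $V(X)=\mathrm{const}+\lambda^2Q((X-X_0)/R)$ in some region. Put $x=(X-X_0)/R$ and $h=(R\lambda)^{-1}$, and multiply time by $\lambda/R$. Up to a phase factor, \eqref{SE} becomes $(ih\partial_t+\frac{h^2}2\Delta-Q)u=0$ there. By Duhamel's formula, the $L^2$ error of an approximate solution is at most $h^{-1}$ times the $L^1_tL^2$ norm of its residual. This bound involves $V$ only on the support of the approximate solution.

\begin{lemma}\label{sp}
Let $\Gamma,B\ge1$ and let $r>n$ be an integer. Suppose that $\Phi$ is real and that, on $j+[-1,1]^n$, we have $|\partial^\alpha A|\le B$ for $|\alpha|\le r$ and $|\partial^\alpha\Phi|\le B\Gamma$ for $2\le|\alpha|\le r+2$. Then $F=\cC(Ae^{i\Phi})$ satisfies, with $C=C(n,r)$,
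\[
|F(j,k)|\le CB^C|k-\nabla\Phi(j)|^{-r}\quad\text{if }|k-\nabla\Phi(j)|\ge CB\Gamma .
\]
If moreover $\Phi''\ge\Gamma/B$ or $-\Phi''\ge\Gamma/B$ on the cube, then $|F(j,k)|\le CB^C\Gamma^{-n/2}$ for all $k$.
\end{lemma}

\begin{proof}
The first bound follows from $r$ integrations by parts. For the second, put $A_1=A\varphi(\cdot-j)$. Then
\[
|F(j,k)|^2\le\int\Big|\int A_1(x+y)\overline{A_1(x)}e^{i(\Phi(x+y)-\Phi(x))}dx\Big|dy .
\]
The $x$-gradient of the phase has length at least $\Gamma|y|/B$, and its derivatives are $O(B\Gamma|y|)$. So the inner integral is $O(B^C\bra{\Gamma y}^{-n-1})$, and we integrate in $y$.
\end{proof}

\section{Proof of Theorem \ref{upper}}
We estimate the matrix $G=\cC U(t,t')\cC^*$ on $\ell^{p,q}$.

\subsection{The case $m\le2$}
Take $t'=0$, and let $\Psi_t$ be the classical flow, which is uniformly bi-Lipschitz for $|t|\le T$. Since the derivatives of $V$ of order $\ge2$ are bounded, the kernel estimate of Tataru \cite{T} and Koch--Tataru \cite{KT} gives
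\[
|G(z,z')|\le C_r\bra{z-\Psi_t(z')}^{-r}\quad\text{for all }r.
\]
It is stated there for Gaussians, and the usual change of window extends it to $\varphi$.

Let $w(z')\le\lambda$ and $R=\lambda^{2/m}\ge\lambda$. The orbit of $z'$ stays in a ball of radius $O(R)$, so its momentum changes by $O(\rho)$, where $\rho=R^{m-1}$. Partition the frequencies into cubes of side $\rho$, indexed by $\iota\in\ze^n$. By Schur's test, the $(\iota,\iota')$ block of $G1_{w\le\lambda}$ has norm $O(\bra{\iota-\iota'}^{-n-1})$ on $\ell^{p,p}$. By H\"older's inequality, its norm on $\ell^{p,q}$ is larger by a factor at most $C\rho^{n|a-b|}$. Young's inequality now gives
\[
\|G1_{w\le\lambda}\|_{\ell^{p,q}\to\ell^{p,q}}\lesssim\rho^{n|a-b|}=\lambda^\sigma .
\]
If $\sigma=0$, we let $\lambda\to\infty$. If $s>\sigma$, we sum over dyadic $\lambda$.

\subsection{The case $m>2$}
For dyadic $\lambda$ let $\Pi_\lambda=1_{\lambda\le w<2\lambda}$. Fix $\lambda,\lambda'$ and put
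\[
\nu=\max(\lambda,\lambda'),\qquad R=\nu^{2/m},\qquad v^2=R^{m-1}=\nu^2/R=\nu^\gamma .
\]
The letter $\epsilon$ denotes quantities which are $O((\min(\lambda,\lambda')/\nu)^r)$ for every $r$. We claim that
\begin{equation}\label{block}
\|\Pi_\lambda G\Pi_{\lambda'}\|_{\ell^{p,q}\to\ell^{p,q}}\le\epsilon\,\nu^\sigma ,
\end{equation}
with an additional factor $\log(2\nu)$ allowed if $n=1$ and $p\ne q$. Summation then gives \eqref{E} for $s>\sigma$. If $p=q$, the norm is the $\ell^p$ sum of the norms of the dyadic pieces, and Young's inequality gives \eqref{E} for $s=\sigma$.

By Lemma \ref{energy}, the block has norm at most $\epsilon$ on $\ell^2$. It acts on sequences supported in $|j|\lesssim R$, $|k|\lesssim\nu$. Hence, by H\"older's inequality,
\begin{equation}\label{holder}
\|\Pi_\lambda G\Pi_{\lambda'}\|_{\ell^{p,q}\to\ell^{p,q}}\le\epsilon\,R^{n|a|}\nu^{n|b|}.
\end{equation}
This is \eqref{block} when $ab\le0$. Taking adjoints exchanges $t$ and $t'$, so it remains to treat $a,b>0$.

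Let $w(z')\asymp\lambda'$, let $u$ and $E'$ be as in Lemma \ref{energy}, and put $\varrho(z)=\bra{(E(t,z)-E')/v^2}$. The column $\cC u(t)$ of $G$ satisfies
\begin{equation}\label{mom}
\|\varrho\,\cC u(t)\|_2\lesssim1,\qquad\|\Pi_\lambda\cC u(t)\|_2\le\epsilon,\qquad\|\varrho^{3/5}\Pi_\lambda\cC u(t)\|_2\le\epsilon ,
\end{equation}
where the third bound follows from the first two. Since $v^2\ge\nu$, sums of powers of $\varrho$ over $|k|\lesssim\nu$ can be estimated by integrals.

Let $n\ge2$. Polar coordinates give $\sum_{|k|\le2\nu}\varrho^{-6/5}\lesssim\nu^{n-2}v^2=\nu^n/R$ for each $j$. By \eqref{mom} and the Cauchy--Schwarz inequality, the block has norm at most $\epsilon(\nu^nR^{n-1})^{1/2}$ on $\ell^1$. Write
\[
(a,b)=2\mu(\tfrac12,\tfrac12)+(1-2\mu)(a_1,b_1),\qquad0\le a_1,b_1\le\tfrac12 .
\]
Complex interpolation with \eqref{holder} at $(a_1,b_1)$ gives the bound
\[
\epsilon\,R^{n(a-\mu)}\nu^{n(b-\mu)}(\nu^nR^{n-1})^\mu=\epsilon\,\nu^\sigma .
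\]

Now let $n=1$ and $P_0=\max(R,v)$. Split the output frequencies into the piece $|k|\le P=P_0$ and the pieces $P/2<|k|\le P$ with $P=2P_0,4P_0,\ldots\lesssim\nu$. We show that each piece of the block has norm at most
\begin{equation}\label{piece}
\epsilon\,(Rv^2/P)^{1/2}
\end{equation}
on $\ell^1$. For $P>P_0$ this follows as above from $\sum_{|k|\asymp P}\varrho^{-6/5}\lesssim v^2/P$. For the first piece put $\varpi(x)=(v^4+(V(t,x)-E')^2)^{1/4}$. Then
\begin{equation}\label{sumk}
\sum_{|k|\le2\nu}\varrho(j,k)^{-6/5}\lesssim v^2/\varpi(j)\le v ,
\end{equation}
which suffices if $P_0=v$.

If $P_0=R$, we use the fact that a slow wave cannot travel far. Set
\[
\Theta(x)=1+\Big(\int_{j'}^x\frac{dy}{\varpi(y)}\Big)^2,\qquad\phi=\Theta^{1/2}/\varpi,
\]
where $z'=(j',k')$. Considering $|x|\le CR$ and $|x|\ge CR$ separately, we see that $\bra x^{m-1}\lesssim\varpi^2$. Hence
\[
|\varpi'|\lesssim\varpi,\qquad|\Theta'|+|\Theta''|+|\phi'|\lesssim\phi,\qquad|V(\tau,x)-E'|\lesssim\varpi^2\quad(|\tau|\le T).
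\]
Multiply $\partial_x^2u=2(V-E')u-2(H-E')u$ by $\phi^2\bar u$ and integrate by parts. By \eqref{en}, at each time $\tau$,
\[
\|\phi\,\partial_xu\|_{L^2}^2+\|\phi u\|_{L^2}^2\lesssim\|\Theta u\|_{L^2}\big(\|u\|_{L^2}+v^{-2}\|(H-E')u\|_{L^2}\big)\lesssim\|\Theta u\|_{L^2}.
\]
Thus $|\frac d{d\tau}\|\Theta u\|_{L^2}|\le\|[H,\Theta]u\|_{L^2}\lesssim\|\Theta u\|_{L^2}^{1/2}$, and so $\|\Theta u(t)\|_{L^2}\lesssim1$. By \eqref{pars}, \eqref{mom} and H\"older's inequality,
\[
\|\varrho^{3/5}\Theta(j)^{3/10}\Pi_\lambda\cC u(t)\|_2\le\epsilon .
\]
Also, \eqref{sumk} gives $\sum\varrho^{-6/5}\Theta^{-3/5}\lesssim v^2\int\Theta^{-3/5}\varpi^{-1}dx\lesssim v^2$. This proves \eqref{piece}.

For $a,b\ge0$, H\"older's inequality in \eqref{holder} is needed only for the output. So on the piece indexed by $P$ we may replace $\nu$ by $P$ there. The same interpolation gives
\[
\epsilon\,R^{a-\mu}P^{b-\mu}(\nu^2/P)^\mu=\epsilon\,R^{a-\mu}\nu^b(\nu/P)^{2\mu-b}.
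\]
Since $\nu/P_0=\nu^{\min(m-2,1)/m}$, summation over $P$ gives \eqref{block}. A logarithm occurs only if $b=2\mu$, which excludes $p=q$. \hfill$\square$

\section{Proof of Theorem \ref{every}}
Let $R$ be large, $\lambda=R^{m/2}$ and $1<m'<m$. The minimum of $V(X)-R^{m-m'}|X|^{m'}$ is at most $-cR^m$. So it is attained at a point $X_0$ with $|X_0|\asymp R$, and $V''(X_0)\gtrsim R^{m-2}$. Hence $Q(x)=R^{-m}V(X_0+Rx)$ satisfies $Q''\gtrsim1$ on a fixed ball $|x|\le c_0$. We extend $Q$ from this ball to $\re^n$ with uniformly bounded derivatives.

Fix a small $\delta\le T$. Apply Lemma \ref{wkb} with $\zeta=0$ and $N=\delta\min(1,\lambda/R)$. The corresponding original time is $t_0=NR/\lambda\le T$. We have
\[
\nabla S(N,x)=-\int_0^N\nabla Q\big(x(t;Y(N,x))\big)dt,\qquad\partial_x\,x(t;Y(N,x))=I+O(\delta^2).
\]
So on $|X-X_0|\le c_0R/2$, the phase $\Phi=S(N,\cdot)/h$, as a function of $X$, satisfies $-\Phi''\asymp\Gamma$, $|\nabla\Phi|\lesssim\lambda$ and $|\partial^\alpha\Phi|\lesssim\Gamma$ for $|\alpha|\ge2$. Here
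\[
\Gamma=R^{m-2}\quad(m\le2),\qquad\Gamma=R^{m/2-1}\quad(m>2).
\]

Take $f(X)=\varphi((X-X_0)/r)$ with $r=\delta R$. If $m>2$, we also allow $r=1$. In both cases $r\Gamma\gtrsim\bra\Gamma$. Let $g=Ae^{i\Phi}$ be the WKB solution at time $t_0$. By \eqref{res},
\[
\|U(t_0)f-g\|_{L^2}\lesssim t_0r^{-2}\|f\|_{L^2}=o(\|f\|_{L^2}).
\]
Therefore $|\bra{U(t_0)f,g}|=|\bra{f,U(-t_0)g}|\gtrsim r^n$.

The coefficients $\cC g(j,k)$ vanish unless $j$ lies in a set of diameter $O(r)$. On this set $|\nabla\Phi(j)-\nabla\Phi(j')|\asymp\Gamma|j-j'|$, and Lemma \ref{sp} gives
\[
|\cC g(j,k)|\le C_l\bra\Gamma^{-n/2}\big\langle(k-\nabla\Phi(j))/\bra\Gamma\big\rangle^{-l}\quad\text{for all }l .
\]
The $\ell^p_j$ norm is thus $O(\bra\Gamma^{-n/2}(\bra\Gamma/\Gamma)^{n/p})$, and it decreases rapidly for $k$ outside a ball of radius $O(r\Gamma)$. It follows that, for all $p,q$ and $s\ge0$,
\[
\|g\|_{M^{p,q}_s}\lesssim\lambda^sr^{n/2}(\bra\Gamma/\Gamma)^{na}(r\Gamma)^{nb},\qquad\|f\|_{M^{p,q}_s}\lesssim\lambda^sr^{n/2}r^{na}.
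\]
We apply \eqref{E} to $f$ and pair with $g\in M^{p',q'}$. Then we exchange the roles of $f$ and $g$. This gives
\[
\big[(r\Gamma/\bra\Gamma)^{na}(r\Gamma)^{-nb}\big]^{\pm1}\lesssim\lambda^s .
\]
For $m\le2$ the bracket is comparable to $R^{n(m-1)(a-b)}$. For $m>2$ it is comparable to $R^{na}\lambda^{-nb}$ if $r=\delta R$, and to $(\lambda/R)^{-nb}$ if $r=1$. Letting $R\to\infty$ proves the theorem. \hfill$\square$

\section{Proof of Theorem \ref{sharp}}
For $m\le2$ we take $V=\bra x^m$ and use Theorem \ref{every}. Let $m>2$. Section 5 will cover the case $ab\le0$ for the potentials constructed below. By \eqref{dual}, it then suffices to find, for $a,b>0$, sequences $t\to0$ and $\nu\to\infty$ with
\begin{equation}\label{goal}
\cN_{p,q}(t,\nu)\ge\nu^{\sigma-o(1)} .
\end{equation}
We write $A\lessapprox B$ if $A\le R^{o(1)}B$ as the scale $R$ tends to infinity.

\subsection{The case $n\ge2$}
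We send a fast wave packet through $N$ arrays of thin diverging lenses. The arrays split it into many branches, and each lens gives its branch a random delay and a random sign.

\medskip\noindent\emph{Step 1. The potential.}
Put $d=n-1$ and $x=(y,x_n)$ with $y\in\re^d$. Let $L$ run through the large perfect squares, and set
\begin{gather*}
K=2^L,\quad R=K^L,\quad N=3L,\quad L'=L-\sqrt L,\quad\kappa=K^{-10n},\quad\theta=\kappa^2,\\
\lambda=R^{m/2}K^{-\sqrt L},\qquad h=(R\lambda)^{-1},\qquad\Gamma=\lambda/R .
\end{gather*}
Note that $K^{C\sqrt L}(CN)^{CN}\lessapprox1$, whereas $\Gamma\ge R^c$ for some $c>0$.

Let $\beta(t)=K^3\beta_0(K^3t)$, where $0\le\beta_0\in C_0^\infty((\frac14,\frac34))$ has integral one. Let $\square_r$ be the cube $\max_i|y_i|\le\frac12-\frac rK$. Choose cutoffs $0\le\chi,\tilde\chi\le1$ with derivatives $O(K^{|\alpha|})$ as follows: $\tilde\chi$ is supported in $\square_1$ and equals $1$ on $\square_2$, and $\chi$ is supported in $\square_3$ and equals $1$ on $\square_4$.

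For $0\le l<N$ and $\gamma\in\ze^d$, take independent random variables as follows: $c_{l,\gamma}$ is uniform in $[0,1]$, $\vartheta_{l,\gamma}$ is uniform in $\{0,\pi\}$, and $o_l$ is uniform in $[0,1]^d$ for $l\ge L'$. For $l<L'$ put $o_l=0$. Define the signs $\varepsilon_{l,\gamma}=e^{-i\vartheta_{l,\gamma}}$ and the functions
\begin{align*}
Q(x)&=-\frac\kappa2|x|^2+\sum_{l,\gamma}\beta(\theta x_n-l)\,\tilde\chi(y-o_l-\gamma)\Big(c_{l,\gamma}-\frac K2|y-o_l-\gamma|^2\Big),\\
Q_1(x)&=\sum_{l,\gamma}\beta(\theta x_n-l)\,\tilde\chi(y-o_l-\gamma)\,\vartheta_{l,\gamma}.
\end{align*}

Let $\rho=K^{22n}R$ and $X_L=(\rho,0,\ldots,0)$. We take $V(X)=\bra X^m$ outside the disjoint balls $|X-X_L|\le\rho/2$, and
\begin{equation}\label{plant}
V(X)=\rho^m+\lambda^2(Q+hQ_1)\big((X-X_L)/R\big)\quad\text{for }|X-X_L|\le\rho/4 .
\end{equation}
The two expressions are joined by a cutoff at scale $\rho$. On the larger ball, the derivative $\partial^\alpha$ of the last term in \eqref{plant} is $O(K^{C_\alpha-2\sqrt L}\rho^{m-|\alpha|})$. Hence $V\in\cE_m$ for every choice of the random variables.

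We shall make this choice separately for each $L$. From now on we translate $X_L$ to the origin and use the rescaling of Section 3. All $L^2$ norms and all coefficients $\cC$ refer to the variable $X=Rx$. The initial datum is $\varphi(Rx)e^{i\zeta\cdot x/h}$, where
\[
\zeta=(0,\zeta_n),\qquad|\zeta_n-\theta^{-1}|\le1,\qquad\lambda\zeta_n\in\ze .
\]

\medskip\noindent\emph{Step 2. Classical orbits.}
Let $\Omega$ be the set of words $\omega=(\omega_0,\ldots,\omega_{N-1})$ with letters in $\ze^d$ such that $|\omega_l|\le N^3K$, and $\omega_l=0$ for $l<L'$. Then
\begin{equation}\label{count}
\#\Omega\lessapprox R^{2d},\qquad\#\{\omega\in\Omega\text{ with prescribed last $L'$ letters}\}\lessapprox R^d .
\end{equation}
Choose $\psi$ on $\re^d$ with
\[
\psi=\tfrac12|y|^2\text{ on }[-1,1]^d,\quad|\psi|\le C/\theta,\quad\psi''\ge-C\theta,\quad|\partial^\alpha\psi|\le C_\alpha\ (\alpha\ne0).
\]
For instance, take $\psi=\theta^{-1}f(\theta\psi_0)$. Here $\psi_0$ is a smooth convex extension of $|y|^2/2$ with bounded derivatives of order $\ge1$, and $f$ is nondecreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. For each word put
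\[
Q_\omega(x)=-\frac\kappa2|x|^2+\sum_l\beta(\theta x_n-l)\big(c_{l,\omega_l}-K\psi(y-o_l-\omega_l)\big).
\]
Then
\begin{equation}\label{hess}
Q_\omega''=-\kappa I-K\sum_l\beta(\theta x_n-l)\,(\psi''\oplus0)+O(K^{10}\theta)\le-\frac\kappa2 .
\end{equation}
So Lemma \ref{wkb} applies and gives $S_\omega,Y_\omega,J_\omega$. All the bounds in its part (iii) have the form $K^{C_\alpha}$. We need six facts about the orbits.

(a) If $|Y_n|\le1$, the equation $\ddot x_n=\kappa x_n+O(K^7)$ gives
\begin{equation}\label{clock}
|\theta x_n(t)-t|+|\theta\dot x_n(t)-1|\le K\kappa,\qquad0\le t\le N.
\end{equation}
Thus the $l$-th term of $Q_\omega$ acts only for $t\in[l,l+K^{-3}]$, and it changes $\dot y$ by $O(K)$. If $|Y|\le1$, it follows that $|\dot y|\le CNK$, $|y|\le CN^2K$ and $|x|\le K^{21n}$. So the orbit stays in the region \eqref{plant}.

(b) Consider two such orbits whose words have the same $l$-th letter. Their difference satisfies $|\ddot\eta|\le CK^4|\eta|$ on $[l,l+K^{-3}]$, and $\ddot\eta=\kappa\eta$ on the rest of $[l,l+1]$. Hence their distances in phase space at the times $l$ and $l+1$ differ by a factor at most $CK$. The orbit with $Y=0$ has $y=0$ until time $L'$. Therefore, if $|Y|\le C/R$, then $|y(l)|\le(CK)^{L'}/R\le\frac14$ for $l<L'$.

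(c) Call an orbit of $Q_\omega$ \emph{admissible up to $l$} if $RY\in[-1,1]^n$ and $y(l')-o_{l'}-\omega_{l'}\in\square_3$ for all $l'\le l$. If $l=N-1$, call it \emph{admissible}. While a lens acts, $y$ moves by at most $CNK^{-2}<K^{-1}$. So $Q=Q_\omega$ near such an orbit for $0\le t\le l+1$. In particular it is an orbit of $Q$, and $Y$ determines $\omega_0,\ldots,\omega_l$.

(d) Along an orbit, $M=S_\omega''$ solves $\dot M=-M^2-Q_\omega''$ with $M(0)=0$. By \eqref{hess} and the comparison theorem for Riccati equations, $M\ge0$ and $S_\omega''(N,\cdot)\ge\kappa$.

On an admissible orbit we also have $-Q_\omega''\ge K\beta(\theta x_n-l)(I_d\oplus0)$. So $M\ge(\dot f/f)(I_d\oplus0)$ on $[l,l+1]$, where $\ddot f=K\beta(\theta x_n-l)f$, $f(l)=1$ and $\dot f(l)=0$. Since $f(l+1)\ge K/2$, at the end of the orbit we have
\begin{equation}\label{jac}
J_\omega=\exp\Big(-\int_0^N\operatorname{tr}M\,dt\Big)\le(K/2)^{-dN}\lessapprox R^{-3d}.
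\end{equation}

(e) Suppose that the last index $l$ with $\omega_l\ne\omega'_l$ satisfies $l\ge N-L'$. Admissible orbits for $\omega$ and $\omega'$ are at distance at least $1/K$ at time $l+K^{-3}$. Afterwards they obey the same equation. By (b), their distance in phase space at time $N$ is at least $(CK)^{-L'}\ge K^{\sqrt L/2}/R$.

(f) Fix the endpoint $x$, and let $c=c_{l,\omega_l}$ vary. We claim that
\begin{equation}\label{trans}
\partial_cY_{\omega,n}(N,x)\ge\theta/2\quad\text{whenever }|Y_{\omega,n}(N,x)|\le1 .
\end{equation}
Indeed, the $c$-derivative $\eta$ of the orbit ending at $x$ satisfies
\[
\ddot\eta+Q_\omega''\eta=-\theta\beta'(\theta x_n-l)e_n,\qquad\dot\eta(0)=\eta(N)=0 .
\]
Lemma \ref{wkb}(i) gives $\sup|\eta|\le CN\theta K^3$. The last row of $Q_\omega''$ is $O(\kappa)$. Hence, by \eqref{clock},
\[
\ddot\eta_n=-\theta\frac d{dt}\beta(\theta x_n-l)+O(\theta K^7\kappa).
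\]
Integrating twice, we find $\eta_n(0)=\theta(1+o(1))$, which proves \eqref{trans}.

By \eqref{trans}, the function $c\mapsto Y_{\omega,n}(N,x)$ can cross $[-1,1]$ only upwards. Thus
\begin{equation}\label{prob}
|\{c\in[0,1]:|Y_{\omega,n}(N,x)|\le\delta\}|\le4\delta/\theta,\qquad0<\delta\le1 .
\end{equation}

\medskip\noindent\emph{Step 3. An approximate solution.}
For $l\le t\le l+1$ put
\[
A_\omega(t,x)=\varphi(RY_\omega)\,J_\omega^{1/2}\prod_{l'\le l}\chi\big(y(l')-o_{l'}-\omega_{l'}\big),
\]
where $y(l')$ is taken on the orbit through $(t,x)$. By (a), the function $A_\omega e^{iS_\omega/h}$ depends only on the letters and random variables with index at most $l$. It does not depend on the signs. Lemma \ref{wkb}(iii) gives $|\partial^\alpha A_\omega|\le K^{C_\alpha}R^{|\alpha|}J_\omega^{1/2}$. By (c), different truncated words $(\omega_0,\ldots,\omega_l)$ use disjoint sets of initial points. Summing over truncated words, we get
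\begin{equation}\label{mass}
\sum\|A_\omega\|_{L^2}^2\le1,\qquad\sum\|h\Delta A_\omega\|_{L^2}^2\le K^C\Gamma^{-2}.
\end{equation}

For $l<t<l+1$ define, again as a sum over truncated words,
\[
g(t)=\sum\varepsilon_{0,\omega_0}\cdots\varepsilon_{l-1,\omega_{l-1}}\exp\Big(-i\vartheta_{l,\omega_l}\int_0^{t-l}\beta\Big)A_\omega e^{iS_\omega/h}.
\]
Apply $h^{-1}(ih\partial_t+\frac{h^2}2\Delta-Q-hQ_1)$. By (c) and \eqref{res}, the result is the same sum with $A_\omega$ replaced by
\[
\tfrac h2\Delta A_\omega+\vartheta_{l,\omega_l}\big(\beta(t-l)-\beta(\theta x_n-l)\big)A_\omega .
\]
The difference of the $\beta$'s is $O(K^7\kappa)$ by \eqref{clock}. Averaging over the signs with index less than $l$ removes the cross terms between different $(\omega_0,\ldots,\omega_{l-1})$. The last letter takes at most $K^n$ values, and for it we use the Cauchy--Schwarz inequality. By \eqref{mass}, the expected squared $L^2$ norm of the result is at most
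\[
CK^n(K^C\Gamma^{-2}+K^{14}\kappa^2)\le K^{-1}.
\]

At the integer times, (a) and (b) give
\[
g(l+0)=\sum_{\gamma\in\ze^d}\chi(y-o_l-\gamma)\,g(l-0),
\]
where $g(-0)$ is the initial datum. For $l<L'$ there is no jump, by (b). For $l\ge L'$, the offset $o_l$ is independent of $g(l-0)$. So the expected squared norm of the jump is at most $CK^{-1}\Ex\|g(l-0)\|_{L^2}^2\le CK^{-1}$.

Let $u$ be the true solution at the rescaled time $N$, that is, at the original time $t_L=N/\Gamma\to0$. Duhamel's formula gives
\begin{equation}\label{approx}
\|u-g(N-0)\|_{L^2}\le\mathcal R,\qquad\Ex\mathcal R\le CNK^{-1/2},
\end{equation}
where $\mathcal R$ depends only on the random variables of the present scale.

\medskip\noindent\emph{Step 4. The fourth moment.}
Write $g(N-0)=\sum_{\omega\in\Omega}\varepsilon_\omega u_\omega$, where $\varepsilon_\omega=\prod_l\varepsilon_{l,\omega_l}$. Let $Z_\omega$ be the set of $(j,k)$ such that $j+[-1,1]^n$ meets the support of $u_\omega$ and
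\[
|k-\lambda\nabla S_\omega(N,j/R)|\le K^{C_1}\Gamma .
\]
Put $F_\omega=1_{Z_\omega}\cC u_\omega$ and $F=\sum\varepsilon_\omega F_\omega$. We apply Lemma \ref{sp} to $(K/2)^{dN/2}u_\omega$ with $B=K^C$, using (d). Choose first $r$ and then $C_1$ large. Since $\Gamma\ge R^c$, we obtain
\begin{equation}\label{sup}
|F_\omega|^2\lessapprox R^{-3d}\Gamma^{-n},\qquad\|F-\cC g(N-0)\|_2\le R^{-1}.
\end{equation}

If $(j,k)\in Z_\omega$, then $(j/R,k/\lambda)$ is within $K^C/R$ of the endpoint of an admissible orbit. By (e), the sets $Z_\omega$ and $Z_{\omega'}$ are therefore disjoint unless the two words have the same last $L'$ letters.

Moreover, $(j,k)\in Z_\omega$ implies $|Y_{\omega,n}(N,j/R)|\le K^C/R$. For fixed $j$, this event has probability $\lessapprox R^{-1}$ by \eqref{prob}, even conditionally on all variables other than one $c_{l,\omega_l}$. If $\omega_l\ne\omega'_l$, the corresponding event for $\omega'$ does not involve $c_{l,\omega_l}$. So the two events occur together with probability $\lessapprox R^{-2}$.

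There are $\lessapprox R^n$ possible values of $j$, and each is paired with $\lessapprox\Gamma^n$ values of $k$ in $Z_\omega$. By \eqref{count} and $d\ge1$,
\[
\sum_{\omega,\omega'}\Ex\#(Z_\omega\cap Z_{\omega'})\lessapprox R^n\Gamma^n(R^{2d-1}+R^{3d-2})\lessapprox\Gamma^nR^{4d-1}.
\]
Each $F(z)$ is a polynomial of degree $N$ in the signs, and distinct words give distinct monomials. By Bonami's inequality \cite{Bo}, its fourth moment in the signs is at most $C9^N(\sum_\omega|F_\omega(z)|^2)^2$. Together with \eqref{sup}, this yields
\begin{equation}\label{four}
\Ex\|F\|_4^4\lessapprox\Gamma^{-n}R^{-2d-1}=D^{-1},\qquad D:=\lambda^nR^d .
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.}
Let $\Sigma=\bigcup_\omega Z_\omega$. Conservation of energy along the orbits gives
\[
|k/\lambda|^2-\kappa|j/R|^2=|\zeta|^2+O(K^C/R)\quad\text{on }\Sigma .
\]
On $\Sigma$ we also have $|k|\lessapprox\lambda$, $|j|\lessapprox R$ and, by \eqref{clock}, $\kappa j_n/R\ge1$. Thus each $k$ is paired with $\lessapprox R^d$ values of $j$.

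Choose $\gtrapprox R$ values of $\zeta_n$, separated by at least $K^{\sqrt L}/R$. The corresponding sets $\Sigma$ are disjoint. By \eqref{approx}, \eqref{four} and Markov's inequality, we can fix the random variables so that $\mathcal R\le K^{-1/4}$ and $\|F\|_4^4\lessapprox D^{-1}$ hold for at least half of these values. Label those values by $\iota=1,\ldots,I$, where $I\gtrapprox R$.

Since $\|\cC u_\iota-F_\iota\|_2=o(1)$, we have $\|F_\iota\|_2\lesssim1$ and $|\bra{\cC u_\iota,F_\iota}|\gtrsim1$. It follows that
\begin{equation}\label{lr}
\|1_{\Sigma_\iota}\cC u_\iota\|_r\gtrapprox D^{1/r-1/2},\qquad1\le r\le2 .
\end{equation}
Indeed, for $r\ge4/3$ we bound $\|F_\iota\|_{r'}$ by interpolation between $\ell^2$ and $\ell^4$. For $r<4/3$ we bound the $\ell^{4/3}$ norm of $1_{\Sigma_\iota}\cC u_\iota$ by interpolation between $\ell^r$ and $\ell^2$.

Suppose that $a\le b$. We use one packet, take $r=q$ in \eqref{lr}, and apply H\"older's inequality in $j$. This gives
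\[
\|1_{\Sigma_1}\cC u_1\|_{p,q}\gtrapprox R^{d(a-b)}D^b=\lambda^{nb}R^{na-a}.
\]

Suppose that $a\ge b$. We use the sum of all $I$ packets with signs. Their frequencies are distinct, so the input sequence has $\ell^{p,q}$ norm $I^{1/q}$. At each point of $\Sigma_\iota$, the average of $|\sum_{\iota'}\pm\cC u_{\iota'}|^p$ over the signs is at least $|\cC u_\iota|^p$. So for some choice of signs, the output has $\ell^p$ norm $\gtrapprox I^{1/p}D^a$ on $\bigcup\Sigma_\iota$. By H\"older's inequality in $k$, the ratio of the $\ell^{p,q}$ norms of output and input is
\[
\gtrapprox\lambda^{n(b-a)}I^{a-b}D^a\gtrapprox\lambda^{nb}R^{na-b}.
\]

In the original position of the ball, all lattice points used satisfy $w\le\nu$ for some $\nu=R^{m/2+o(1)}$. In both cases we have shown that $\cN_{p,q}(t_L,\nu)\gtrapprox\lambda^{nb}R^{na-\mu}$. This is \eqref{goal}.

\subsection{The case $n=1$}
Let $R$ be large, $\lambda=R^{m/2}$ and $v=R^{(m-1)/2}$. We first construct a block which depends on a length $L\to\infty$ and a momentum $P$, subject to
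\[
v\le P\le v\sqrt L,\qquad L\le\min(R,P)/\log R .
\]
Put $L_0=vL/P$, so that $\sqrt L\le L_0\le L$. Let $f$ be smooth and convex, with $f=0$ on $(-\infty,0]$ and $f'=1$ on $[1,\infty)$. Set
\[
V_0(x)=v^2\sin(x/4)-(P^2/L)f(x-L_0).
\]
All its derivatives of order $\ge1$ are $O(v^2)$. The datum is $\varphi_{(0,k_0)}$ with an integer $k_0\in[3v,5v]$.

The orbit starting at $(Y,k_0)$ with $|Y|<2$ is determined by
\[
t=\int_Y^x\frac{dy}{\xi(y,Y)},\qquad\xi(x,Y)^2=k_0^2+2V_0(Y)-2V_0(x)\asymp v^2+\frac{P^2}Lf(x-L_0).
\]
Differentiation in $Y$ gives
\[
\frac{\partial x}{\partial Y}=\cJ(x,Y):=\xi(x,Y)\Big(\frac1{k_0}+V_0'(Y)\int_Y^x\frac{dy}{\xi(y,Y)^3}\Big).
\]
Here $V_0'(Y)\asymp v^2\lesssim\xi^2$. Hence $\cJ\gtrsim1$, and every derivative of $\cJ$ in $(x,Y)$ is $O(\cJ)$. So there are no caustics, and $Y(t,x)$ has bounded $x$-derivatives.

The amplitude $A=\varphi(Y)\cJ^{-1/2}$ therefore satisfies $|\partial_x^lA|\lesssim\cJ^{-1/2}$, and $\|\partial_x^2A\|_{L^2}\lesssim1$. The identity \eqref{res} is local, and holds here with $h=1$ and $\partial_xS=\xi(x,Y(t,x))$. Thus $g=Ae^{iS}$ satisfies $\|u(t)-g(t)\|_{L^2}\lesssim t$.

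An orbit reaches a point $x\ge2L$ at a time comparable to $\sqrt{xL}/P$. Take $t_0=C_0L/P=o(1)$ with $C_0$ large. At time $t_0$ all the orbits satisfy
\[
2L\le x\le CL,\qquad\xi\asymp P,\qquad\int_Y^x\xi^{-3}dy\asymp L_0/v^3,\qquad\cJ\asymp L .
\]
Put $\Gamma=v^2/P\ge R^{m/2-1}$. At time $t_0$, the derivatives of $S$ of order $\ge2$ are $O(\Gamma)$, and
\[
\partial_x^2S=\big(V_0'(Y)/\cJ-V_0'(x)\big)/\xi .
\]
This is $\gtrsim\Gamma$ on $[j-1,j+1]$ if $\cos(j/4)\le-\frac12$. Since $|g|^2\asymp1/L$ on an interval of length $\asymp L$, \eqref{pars} shows that these $j$ carry a fixed part of $\|\cC g(t_0)\|_2^2$.

Let $F$ be the restriction of $\cC g(t_0)$ to these $j$ and to $|k-\partial_xS(t_0,j)|\le C\Gamma$. By Lemma \ref{sp},
\[
|F|\lesssim(L\Gamma)^{-1/2},\qquad\|F\|_2\asymp1,\qquad\operatorname{Re}\bra{\cC u(t_0),F}\gtrsim1 .
\]
On the support of $F$ we have $|k|\lesssim P$ and $k^2=2P^2(j-L_0)/L+O(v^2)$. So each $k$ is paired with $O(Lv^2/P^2)$ values of $j$, and
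\begin{equation}\label{oned}
\|F\|_{p',q'}^{-1}\gtrsim(Lv^2/P^2)^aP^b .
\end{equation}

Now let $R$ run through the large powers of $4$. Modify $\bra x^m$ inside $[R/2,3R/2]$, with a cutoff at scale $R$, so that it is constant on $[3R/4,5R/4]$. On that interval add integer translates of $V_0$, each cut off at scale $L$ away from the orbits. The added terms have size $O(P^2)=o(R^m)$ and derivatives $O(v^2)$. So $V\in\cV_m$. With $P_0=\max(R,v)$, we use each of the following choices for infinitely many $R$. In each case $\nu=C\lambda$.

(i) One block with $L=R/\log R$ and $P=v\sqrt L$. By \eqref{oned}, $\cN_{p,q}\gtrapprox\lambda^b$. This is \eqref{goal} for $b\ge2a$.

(ii) One block with $L=R/\log R$ and $P=P_0$. Then $\cN_{p,q}\gtrapprox\lambda^b(\lambda/P_0)^{2a-b}$, which is \eqref{goal} for $a\le b\le2a$. If $m\ge3$, this bound equals $R^av^b$, which is $\lambda^\sigma$ also for $b\le a$.

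(iii) If $m<3$, take $I=\lfloor R/(10v)\rfloor$ disjoint blocks with $P=v$ and $L=v/\log R$. Since $I\le v$, we can give them distinct frequencies $k_0$. Add the data with signs, and add the sequences $F$ with the same signs. For some choice of signs the pairing is $\gtrsim I$. The input has norm $I^{1/q}$, and the test sequence has $\ell^{p',q'}$ norm $O((Lv)^{-1/2}(IL)^{1/p'}v^{1/q'})$. Hence
\[
\cN_{p,q}\gtrsim I^{a-b}L^av^b\gtrapprox R^a(v^2/R)^b ,
\]
which is $\lambda^\sigma$ for $b\le a$.

Finally, $V=\bra x^m$ for $x<0$. So the argument of Section 5 applies with $X_0=-R$, and covers $ab\le0$. \hfill$\square$

\appendix
\section{}
\noindent\textbf{Proof of Lemma \ref{wkb}.}
(i) Since $\eta(t)=0$, we have $\sup|\eta|^2\le N\int_0^t|\dot\eta|^2$. Multiplying the equation by $\eta$ and integrating by parts, we get
\[
\int_0^t|\dot\eta|^2=\int_0^t(Q''\eta-f)\cdot\eta\le\frac12\int_0^t|\dot\eta|^2+\sup|\eta|\int_0^t|f| .
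\]
These two inequalities prove (i).

(ii) Let $\ddot\eta+Q''\eta=0$ and $\dot\eta(0)=0$. Applying (i) to $\eta-\eta(t)$ gives
\begin{equation}\label{first}
\sup_{[0,t]}|\eta-\eta(t)|\le2N^2\|Q''\|_\infty|\eta(t)| .
\end{equation}
Hence $\partial_Yx(t;Y)$ has a uniformly bounded inverse. By Hadamard's theorem, $Y\mapsto x(t;Y)$ is a global diffeomorphism. By the method of characteristics,
\[
S=\zeta\cdot Y+\int_0^t\big(\tfrac12|\dot x|^2-Q(x)\big)dt'
\]
solves $\partial_tS+\frac12|\nabla S|^2+Q=0$, and $\dot x=\nabla S$. Liouville's formula gives $\log J=-\int_0^t\Delta S(t',x(t'))dt'$. Thus $\partial_tA+\nabla S\cdot\nabla A+\frac12A\Delta S=0$, and \eqref{res} follows.

(iii) The first derivatives of $x(t';Y(t,x))$ are bounded by \eqref{first}. A derivative of order $r\ge2$ satisfies the hypotheses of (i). Its source $f$ is a polynomial in the derivatives of orders $1,\ldots,r-1$, whose coefficients are derivatives of $Q$ of order $\ge3$. Induction on $r$ gives the bounds for the orbit. The remaining bounds follow from $\nabla S=\zeta-\int_0^t\nabla Q(x(t'))dt'$ and from the formula for $\log J$. \hfill$\square$

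\begin{thebibliography}{99}
\bibitem{AN} N. Anantharaman and S. Nonnenmacher, \emph{Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier 57 (2007), 2465--2523.
\bibitem{BGOR} \'A. B\'enyi, K. Gr\"ochenig, K. Okoudjou and L. G. Rogers, \emph{Unimodular Fourier multipliers for modulation spaces}, J. Funct. Anal. 246 (2007), 366--384.
\bibitem{Bo} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier 20 (1970), 335--402.
\bibitem{CRW} M. Cappiello, L. Rodino and P. Wahlberg, \emph{Propagation of singularities for anharmonic Schr\"odinger equations}, arXiv:2406.03122.
\bibitem{CGNR} E. Cordero, K. Gr\"ochenig, F. Nicola and L. Rodino, \emph{Generalized metaplectic operators and the Schr\"odinger equation with a potential in the Sj\"ostrand class}, arXiv:1306.5301.
\bibitem{CN} E. Cordero and F. Nicola, \emph{Boundedness of Schr\"odinger type propagators on modulation spaces}, arXiv:0807.2380.
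\bibitem{CNR} E. Cordero, F. Nicola and L. Rodino, \emph{Schr\"odinger equations with rough Hamiltonians}, arXiv:1312.7791.
\bibitem{G} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.
\bibitem{GZ} W. Guo and G. Zhao, \emph{Sharp estimates of the Schr\"odinger type propagators on modulation spaces}, arXiv:2507.05039.
\bibitem{HKT} K. Hamaoka, K. Kato and S. Takizawa, \emph{Remarks on estimates in modulation spaces and Wiener amalgam spaces for Schr\"odinger equations with sub-quadratic potentials}, J. Math. Anal. Appl. 547 (2025), 129312.
\bibitem{IV} M. Ingremeau and M. Vogel, \emph{Emergence of Gaussian fields in noisy quantum chaotic dynamics}, preprint, 2023.
\bibitem{KKI} K. Kato, M. Kobayashi and S. Ito, \emph{Estimates on modulation spaces for Schr\"odinger evolution operators with quadratic and sub-quadratic potentials}, J. Funct. Anal. 266 (2014), 733--753.
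\bibitem{Ka} T. Kato, \emph{Linear evolution equations of ``hyperbolic'' type}, J. Fac. Sci. Univ. Tokyo Sect. I 17 (1970), 241--258.
\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005), 217--284.
\bibitem{OIK} Y. Odashima, S. Ito and K. Kato, \emph{Remarks on estimates in modulation spaces and Wiener-amalgam spaces for Schr\"odinger evolution operators with perturbed harmonic oscillators}, arXiv:2612.40284.
\bibitem{SVT} R. Schubert, R. O. Vallejos and F. Toscano, \emph{How do wave packets spread? Time evolution on Ehrenfest time scales}, arXiv:1112.4056.
\bibitem{T} D. Tataru, \emph{Phase space transforms and microlocal analysis}, in: Phase Space Analysis of Partial Differential Equations, Vol. II, Scuola Norm. Sup., Pisa, 2004, 505--524.
\bibitem{WH} B. Wang and H. Hudzik, \emph{The global Cauchy problem for the NLS and NLKG with small rough data}, J. Differential Equations 232 (2007), 36--73.
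\bibitem{YZ} K. Yajima and G. Zhang, \emph{Local smoothing property and Strichartz inequality for Schr\"odinger equations with potentials superquadratic at infinity}, J. Differential Equations 202 (2004), 81--110.
\end{thebibliography}
\end{document}
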